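\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{\mathrm{f}}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\bc}{\opn{bc}}
\newcommand{\NP}{\opn{NP}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

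\title[Exact criteria for derived base change]{The twisted inverse image over commutative DG rings and exact criteria for derived base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:A\to B$ be an essentially finite type map of cohomologically noetherian commutative DG rings, and let $g:A\to C$ be an arbitrary map. We show that $f^!$ commutes with derived base change along $g$ on $\Df^+(A)$ if and only if there is an integer $d$ such that, over every prime of $H^0(A)$, one of the derived fibres of $f$ and $g$ has amplitude at most $d$. We also give necessary and sufficient conditions for DG rings with unbounded cohomology, and for unbounded DG modules. The pseudofunctor $(-)^!$ is constructed without a base ring and without dualizing complexes. As an application, we prove two conjectures of Yekutieli on rigid DG modules.
\end{abstract}

\maketitle

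\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation: when does base change hold?}

Consider a square of commutative DG-rings
\begin{equation}\label{eqn:square}
\vcenter{\xymatrixcolsep{4pc}\xymatrix{
A\ar[r]^{f}\ar[d]_{g} & B\ar[d]^{h}\\
C\ar[r]^-{f'} & B\otimes_A C
}}
\end{equation}
in which $g$ is K-flat. Any map has a K-flat resolution, so this is the general derived base change of $f$. Write $g^*$ and $h^*$ for the derived inverse image functors. The base change problem for Grothendieck's twisted inverse image asks whether
\[
h^*f^!\cong (f')^!g^*.
\]

Shaul \cite[Theorems 0.5 and 0.6]{Sh} constructed $f^!$ for cohomologically bounded DG-rings that are essentially of finite type and of finite flat dimension over a Gorenstein ring of finite Krull dimension. In that category he proved base change on $\Df^+(A)$ whenever $g$ has finite flat dimension. In other settings, base change is also known to hold when $f$ has finite flat dimension. Both conditions are sufficient, and neither is necessary.

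In this paper we remove the base ring and all hypotheses on $g$, and we find the conditions that are necessary and sufficient.

\subsection{Main results}

We write $\bar A=H^0(A)$. We call $A$ \emph{pseudo-noetherian} if $\bar A$ is noetherian and each $H^i(A)$ is a finitely generated $\bar A$-module, and \emph{noetherian} if in addition $H(A)$ is bounded. A map between such DG-rings is \emph{essentially of finite type} if $\bar A\to\bar B$ is.

Section 1 fixes notation. In Section 2 we define the class of \emph{admissible} maps between arbitrary commutative DG-rings. It contains all essentially finite type maps of pseudo-noetherian DG-rings, and it is stable under derived base change. The following summarizes Theorem \ref{thm:pseudo}, Proposition \ref{prop:beta} and Corollary \ref{cor:compare}.

\begin{thm}
Every admissible map $f:A\to B$ has an associated functor $f^!:\D(A)\to\D(B)$. On bounded below derived categories these functors form a pseudofunctor. For the maps considered in \cite{Sh}, $f^!$ is isomorphic on $\Df^+(A)$ to the functor defined there. Every square \eqref{eqn:square} with $f$ admissible has a canonical base change morphism
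\[
\beta:h^*f^!\to(f')^!g^*.
\]
\end{thm}

Section 3 studies the tensor evaluation map, which controls $\beta$. In Section 4 we prove the main result. For $\p\in\Spec\bar A$ with residue field $k(\p)$, put
\[
t(\p,C)=\sup\{\,j\mid \Tor^A_j(k(\p),C)\ne0\,\}.
\]
This is the amplitude of the derived fibre of $g$ over $\p$.

\begin{thm}\label{thm:intro-main}
In \eqref{eqn:square}, let $f$ be an essentially finite type map of noetherian DG-rings, and let $C$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item $\beta$ is an isomorphism on $\D^+(A)$.
\item There exists some isomorphism of functors $h^*f^!\cong(f')^!g^*$ on $\Df^+(A)$.
\item There is an integer $d$ such that $\min\{t(\p,B),t(\p,C)\}\le d$ for all $\p\in\Spec\bar A$.
\end{enumerate}
If $g$ is also an essentially finite type map of noetherian DG-rings, these conditions hold if and only if, at every point of $\Spec(\bar B\otimes_{\bar A}\bar C)$, one of $f$ and $g$ has finite flat dimension.
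\end{thm}

This is Theorem \ref{thm:bounded} together with Corollary \ref{cor:pointwise}. We deduce it from Theorem \ref{thm:general}, which has no boundedness hypothesis on the DG-rings. There the answer is no longer symmetric in $f$ and $g$.

\begin{thm}
In \eqref{eqn:square}, let $f$ be an essentially finite type map of pseudo-noetherian DG-rings, and let $C$ be arbitrary. Put
\[
\delta_i=\sup\{\,t(\p,C)\mid \p\in\Spec\bar A,\ \Tor_i^A(k(\p),B)\ne0\,\}.
\]
Then $\beta$ is an isomorphism on $\D^+(A)$ if and only if $i-\delta_i\to+\infty$ as $i\to\infty$.
\end{thm}

Section 5 treats unbounded DG-modules. Let $\NP(f)\subseteq\Spec\bar B$ be the set of primes $\q$ such that $B_\q$ has infinite flat dimension over $A$. The next result is Theorem \ref{thm:unbounded}.

\begin{thm}\label{thm:intro-unbounded}
In \eqref{eqn:square}, let $f$ be an essentially finite type map of noetherian DG-rings, and let $C$ be arbitrary. Then $\beta$ is an isomorphism on all of $\D(A)$ if and only if, for every $\q\in\NP(f)$, the total cohomology of $(\bar B/\q)\Lot_AC$ is a finitely generated $\bar B$-module.
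\end{thm}

Finally, in Section 6 we prove Conjectures 0.12 and 0.13 of \cite{Ye}. The first was proved in \cite{Sh} for DG-rings with bounded cohomology. The second was known for bounded complexes over rings \cite{YZ,AIL}. The following is Theorem \ref{thm:rigid}.

\begin{thm}
Let $\K$ be a regular noetherian ring of finite Krull dimension, and let $p:\K\to A$ be essentially of finite type, with $A$ pseudo-noetherian. Then $p^!\K$ is a rigid dualizing DG-module over $A$ relative to $\K$. Every rigid DG-module in $\Df^+(A)$ that is nonzero on each connected component of $\Spec\bar A$ is isomorphic to it.
\end{thm}

\subsection{Scope of this work}

As in \cite{Sh}, we stay in the affine setting. If $g$ has infinite flat dimension, then $g^*M$ need not be bounded below, so the base change problem requires $(f')^!$ on unbounded DG-modules. Our functor is the right adjoint of restriction for cohomologically finite maps. In general it satisfies $f^!M\cong\opn{holim}_m f^!(\tau^{\ge-m}M)$, and our theorems refer to this extension. For maps that are not finite, it can differ on unbounded complexes from the extension that Neeman \cite{Ne2} defines by compactification.

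For unbounded DG-modules over DG-rings with unbounded cohomology we do not give an exact criterion. Example \ref{exa:nofibre} shows that Theorem \ref{thm:intro-unbounded} fails there, and that the dimensions of the fibres do not determine the answer.

\subsection{Related papers}

For the classical theory see \cite{RD,Li,Na}. Flat base change can fail on unbounded complexes \cite[Example 6.5]{Ne1}. Neeman \cite{Ne2} proved that it holds on them when $f'$ has finite flat dimension. In derived geometry, base change under a finite Tor-dimension hypothesis on one of the two maps was proved in various forms by Gaitsgory \cite{Ga}, Lurie \cite[Section 6.4]{SAG}, Cautis and Williams \cite{CW1}, and Jiang \cite{Ji}. For ind-coherent sheaves in infinite type, \cite{CW2} weakens the hypothesis on $g$ to stable coherent pullback. All of these are sufficient conditions. We know of no earlier exact criterion, even for finite maps of noetherian rings.

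Our definition of $f^!$ is a variant of the formula $f^!=\delta^*\pi^\times f^*$ for maps of finite flat dimension, which is due to \cite{AILN,ILN} and was used as a foundation in \cite{Kh,Ji}. We replace the diagonal by the graph of a map to affine space, and this removes the flatness restriction. The cone of tensor evaluation is a form of stable cohomology; see \cite{AV} for its relation to finite projective dimension over local rings. Lemma \ref{lem:gap} is a gap theorem of the kind found in \cite{FJ}. Lemma \ref{lem:aisle} is a DG version of a part of the main theorem of \cite{AJS}. Proposition \ref{prop:reduction} is modelled on the reduction formulas of \cite{AILN,Sh}.

\section{Preliminaries}

All DG-rings are non-positive and commutative, with $a^2=0$ for $a$ of odd degree. A map is K-flat if its target is K-flat as a DG-module over its source. We write $\D(A)$ for the derived category, with the usual decorations. The subscript $\mathrm f$ means that each cohomology module is finitely generated over $\bar A$. When we take cones or homotopy limits of natural transformations, we use the stable $\infty$-category underlying $\D(A)$. A map $f:A\to B$ gives adjoint functors $f^*\dashv f_*\dashv f^\times$, where
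\[
f^*=B\Lot_A-,\qquad f^\times=\RHom_A(B,-).
\]

For $X\in\D(A)$ and $\p\in\Spec\bar A$ put $\Tor^A_i(k(\p),X)=H^{-i}(k(\p)\Lot_AX)$. Let $t(\p,X)$ be the supremum of the $i$ for which this is nonzero, with $\sup\emptyset=-\infty$. We say that $Y$ has flat dimension at most $d$ if $Y\Lot_A\D^{\ge0}(A)\subseteq\D^{\ge-d}(A)$.

A DG-module $X$ is \emph{pseudo-coherent} if for every $m$ there is a triangle $P\to X\to X'$ with $P$ perfect and $X'\in\D^{<-m}(A)$. We use the following standard facts; see \cite[Section 7.2.4]{HA} and \cite[Theorems 0.2 and 0.4]{Ye}.
\begin{itemize}
\item Pseudo-coherent DG-modules form a thick subcategory. It equals $\Df^-(A)$ if $A$ is pseudo-noetherian. It is preserved by $f^*$, and by $f_*$ if $B$ is pseudo-coherent over $A$.
\item A pseudo-coherent DG-module of finite flat dimension is perfect. Being perfect is local on $\Spec\bar A$.
\item If $X\in\D^-(A)$ and $\bar A\Lot_AX$ is tilting, that is, invertible for $\Lot$, then $X$ is tilting. It is then determined up to isomorphism by $\bar A\Lot_AX$.
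\end{itemize}

The tensor evaluation map is
\[
\theta_{X,N,Y}:\RHom_A(X,N)\Lot_AY\to\RHom_A(X,N\Lot_AY).
\]
We denote its cone by $\Delta(X,N,Y)$. This is exact in each variable.

\begin{lem}\label{lem:theta}
We have $\Delta(X,N,Y)=0$ in each of the following cases.
\begin{enumerate}
\item $X$ or $Y$ is perfect.
\item $X$ is pseudo-coherent, $N\in\D^+(A)$, and $Y$ has finite flat dimension.
\end{enumerate}
\end{lem}
\begin{proof}
Case (1) is clear. In case (2), assume that $N\in\D^{\ge0}(A)$ and that $Y$ has flat dimension at most $d$. By (1) we may replace $X$ by some $X'\in\D^{<-m}(A)$ without changing $\Delta$. Then the source and target of $\theta$ lie in $\D^{>m-d}(A)$. Since $m$ is arbitrary, $\Delta=0$.
\end{proof}

In particular, if $X$ is pseudo-coherent, then $\RHom_A(X,-)$ commutes with localization on $\D^+(A)$. The same argument shows that it commutes with direct sums in $\D^{\ge n}(A)$, for each fixed $n$.

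Consider a commutative square of maps $f:A\to B$, $g:A\to A'$, $h:B\to B'$ and $f':A'\to B'$, such that $B\Lot_AA'\to B'$ is a quasi-isomorphism. Adjunction gives a morphism
\[
\bc(f,g):h^*f^\times\to(f')^\times g^*.
\]
These morphisms are compatible with pasting squares in either direction. On underlying DG $A$-modules, $\bc(f,g)_M$ is $\theta_{B,M,A'}$. It is therefore an isomorphism if $B$ or $A'$ is perfect over $A$.

For a closed set $V\subseteq\Spec\bar A$, a DG-module is \emph{$V$-torsion} if all its cohomology modules are supported in $V$.

\begin{lem}\label{lem:koszul}
Let $K$ be the Koszul complex on $a_1,\dots,a_r\in A^0$, and let $V=V(a_1,\dots,a_r)$.
\begin{enumerate}
\item If $N\in\D^{\ge0}(A)$, then $\RHom_A(K,N)$ is $V$-torsion and lies in $\D^{\ge0}(A)$.
\item If $F$ is $V$-torsion and $H^m(F)\ne0$, then $H^m\RHom_A(K,F)\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. For (2), induction reduces us to $r=1$. Then $H^m\RHom_A(K,F)$ surjects onto the kernel of $a_1$ on $H^m(F)$, which is nonzero.
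\end{proof}

\section{The twisted inverse image pseudofunctor without a base ring}

\subsection{Charts}

\begin{dfn}
A DG $A$-ring $Q$ is \emph{elementary of dimension $n$} if its structure map has a factorization $A\to A[x_1,\dots,x_n]\to Q$ with the following properties. The variables have degree $0$, and the second map is K-flat and identifies $H(Q)$ with $S^{-1}H(A)[x]$ for a multiplicative set $S\subseteq\bar A[x]$.
\end{dfn}

For such $Q$ we have $H(Q\otimes_{A[x]}L)=S^{-1}H(L)$ for every DG $A[x]$-module $L$. Hence elementary maps are stable under base change and composition, and $Q\otimes_A-$ commutes with truncations.

Suppose we are given a map $A[x]\to B$ and a set of elements $s\in A^0[x]$ that become units in $\bar B$. Adjoin to $A[x]$ variables $z_s$ of degree $0$ and $e_s$ of degree $-1$, with $de_s=sz_s-1$. The result $Q$ is elementary, $H(Q)$ is obtained by inverting the given elements, and $A[x]\to B$ extends to $Q$.

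\begin{lem}\label{lem:graph}
Let $Q$ be elementary of dimension $n$ over $A$, let $Q\to B$ be a map of DG $A$-rings, and let $Q\to E$ be K-flat. Consider
\[
\gamma_E:B\otimes_AE\to B\otimes_QE.
\]
The target is perfect over the source, and $\gamma_E^*\cong\gamma_E^\times[n]$.
\end{lem}
\begin{proof}
Let $b_l\in B^0$ be the image of $x_l$. Let $K$ be the Koszul DG-ring over $B\otimes_AQ$ on the $n$ elements $1\otimes x_l-b_l\otimes1$. Then $H(K)=S^{-1}H(B)=H(B)$, so the natural map $K\to B$ is a quasi-isomorphism. Hence so is $K\otimes_QE\to B\otimes_QE$. Both claims follow, since a Koszul DG-ring on $n$ elements is perfect, and its dual is isomorphic to its shift by $-n$ as a DG-module over itself.
\end{proof}

\begin{dfn}
A \emph{chart} of $f:A\to B$ is a factorization $A\xrightarrow{q}Q\xrightarrow{\iota}B$ such that $Q$ is elementary over $A$ and $B$ is pseudo-coherent over $Q$. It is \emph{surjective} if $\bar Q\to\bar B$ is surjective. The map $f$ is \emph{admissible} if it has a chart.
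\end{dfn}

Let $Q$ be a chart, and let $Q\to Q'\to B$ be a factorization with $Q'$ elementary over $Q$. Then $Q'$ is again a chart. Indeed, $B$ is perfect over $B\otimes_QQ'$ by Lemma \ref{lem:graph}, and $B\otimes_QQ'$ is pseudo-coherent over $Q'$. In particular, adding finitely many variables makes any chart surjective. It also follows that the charts of $f$ form a category with binary coproducts $Q\otimes_AQ'$.

An essentially finite type map of pseudo-noetherian DG-rings is admissible. To see this, choose $A[x]\to B$ such that $\bar B$ is a localization of the image of $\bar A[x]$, and invert all elements that become units in $\bar B$.

Given a chart of dimension $n$, write $f_Q:Q\to B\otimes_AQ$ for the base change of $f$, and put
\[
\Phi_Q=\gamma_Q^*\,f_Q^\times\,q^*:\D(A)\to\D(B).
\]
Since $\gamma_Q\circ f_Q=\iota$, Lemma \ref{lem:graph} gives an isomorphism of functors
\begin{equation}\label{eqn:formula}
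\Phi_Q(M)\cong\RHom_Q(B,Q\otimes_AM)[n].
\end{equation}

\begin{lem}\label{lem:test}
Let $Q$ be a chart of $f$, let $v:Q\to E$ be K-flat, and let $N\in\D(Q)$. If one of the three morphisms
\[
\gamma_E^*\bigl(\bc(f_Q,v)_N\bigr),\qquad \gamma_E^\times\bigl(\bc(f_Q,v)_N\bigr),\qquad \theta_{B,N,E}
\]
is an isomorphism, then so are the other two. Here $\theta$ is formed over $Q$.
\end{lem}
\begin{proof}
The first two conditions are equivalent by Lemma \ref{lem:graph}. By pasting, $\bc(\iota,v)$ is the composite of $\bc(\gamma_Q,1\otimes v)$ and $\gamma_E^\times\bc(f_Q,v)$. The first of these is an isomorphism, because $B$ is perfect over $B\otimes_AQ$. Finally, $\bc(\iota,v)_N$ is $\theta_{B,N,E}$.
\end{proof}

\subsection{Pseudofunctoriality}

Let $B_0\to B_1\to\dots\to B_m$ be maps of DG-rings. A \emph{flag} is a chain $E_1\to\dots\to E_m\to E_{m+1}=B_m$ in which $E_k$ is a K-flat DG $B_{k-1}$-ring and $E_k\to E_{k+1}$ is $B_{k-1}$-linear, for $1\le k\le m$. It gives maps
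\[
B_0\xrightarrow{v_0}E_1\xrightarrow{e_1}B_1\otimes_{B_0}E_1\xrightarrow{v_1}E_2\to\cdots\xrightarrow{e_m}B_m\otimes_{B_{m-1}}E_m\xrightarrow{v_m}B_m,
\]
and we put
\[
\Theta(E_1,\dots,E_m)=v_m^*e_m^\times\cdots v_1^*e_1^\times v_0^*.
\]
A morphism of flags is a family of $B_{k-1}$-linear maps $u_k:E_k\to E'_k$ compatible with the chains. Composing the morphisms $\bc(e_k,u_k)$ gives a natural transformation between the associated functors. By pasting, this makes $\Theta$ a functor on flags. It has the following properties.
\begin{enumerate}
\item[(F1)] A morphism of flags induces an isomorphism if each $E'_k$ is perfect over $E_k$.
\item[(F2)] If $E_{k+1}=B_k\otimes_{B_{k-1}}E_k$, then deleting $B_k$ and $E_{k+1}$ does not change $\Theta$.
\item[(F3)] If $E_k\to E_{k+1}$ factors through $B_k$, then $\Theta(E_1,\dots,E_m)$ is the composite of $\Theta(E_1,\dots,E_k)$ and $\Theta(E_{k+1},\dots,E_m)$.
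\end{enumerate}
Again by pasting, the identifications (F2) and (F3) are compatible with morphisms of flags of the same kind. A chart $Q$ is a flag with $m=1$, and $\Theta(Q)=\Phi_Q$.

\begin{prop}\label{prop:independent}
Every morphism of charts $u:Q\to Q'$ induces an isomorphism $\Phi_Q\to\Phi_{Q'}$ of functors on $\D(A)$.
\end{prop}
\begin{proof}
Suppose first that $u$ is elementary. The morphism in question is obtained from $\bc(f_Q,u)_{q^*M}$ by inverse image along $B\otimes_AQ'\to B$. This map factors through $B\otimes_QQ'$. By Lemmas \ref{lem:test} and \ref{lem:theta}(2), we get an isomorphism for $M\in\D^+(A)$.

By \eqref{eqn:formula}, both functors send $M$ to the homotopy limit of their values on the $\tau^{\ge-m}M$. So we get an isomorphism for all $M$.

A general $u$ factors as $Q\to Q\otimes_AQ'\to Q'$. The first map is elementary. The second is a retraction of the elementary map $Q'\to Q\otimes_AQ'$. Both therefore induce isomorphisms.
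\end{proof}

A nonempty category with binary coproducts has contractible nerve. Thus any two zig-zags between two charts induce the same isomorphism, and the functors $\Phi_Q$ are canonically identified with each other. We define $f^!=\Phi_Q$.

If $B$ is pseudo-coherent over $A$, we may take $Q=A$, and then $f^!=f^\times$. By \eqref{eqn:formula}, $f^!$ preserves $\D^+$. For pseudo-noetherian DG-rings it preserves $\Df^+$.

\begin{thm}\label{thm:pseudo}
Admissible maps are closed under composition, and $A\mapsto\D^+(A)$, $f\mapsto f^!$ is a pseudofunctor on the category of DG-rings and admissible maps.
\end{thm}
\begin{proof}
Step 1: compatible charts. Let $f:A\to B$ and $g:B\to C$ be admissible. A \emph{compatible pair} $(P,Q)$ consists of a chart $P$ of $f$, an elementary map $u:P\to Q$, and a $P$-linear map $Q\to C$ such that $B\otimes_PQ$ is a chart of $g$. In that case $Q$ is a chart of $gf$, since $C$ is pseudo-coherent over $B\otimes_PQ$, which is pseudo-coherent over $Q$.

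Such pairs exist. Let $P$ be a surjective chart. Take a chart of $g$, with variables $y$ and multiplicative set $T\subseteq\bar B[y]$. Lift $T$ to $P^0[y]$, and let $Q\to C$ be the resulting elementary $P$-ring. Both $B\otimes_PQ$ and the given chart of $g$ map quasi-isomorphically to their tensor product over $B[y]$. So $B\otimes_PQ$ is a chart of $g$.

Step 2: the composition isomorphism. A compatible pair gives morphisms of flags
\[
(Q,\,B\otimes_AQ)\xleftarrow{\ a\ }(P,\,B\otimes_AQ)\xrightarrow{\ b\ }(P,\,B\otimes_PQ).
\]
By (F2) the left flag gives $(gf)^!$, and by (F3) the right one gives $g^!f^!$. By (F1) and Lemma \ref{lem:graph}, $\Theta(b)$ is an isomorphism.

The morphism $\Theta(a)$ is obtained by applying $v_2^*e_2^\times$ to $\bc(f_P,u)$, where
\[
B\otimes_AQ\xrightarrow{e_2}C\otimes_AQ\xrightarrow{v_2}C.
\]
By Lemma \ref{lem:graph}, $v_2^*e_2^\times$ is isomorphic to a shift of $(v_2e_2)^\times$. The map $v_2e_2$ factors through $B\otimes_AQ\to B\otimes_PQ$. Hence $\Theta(a)$ is an isomorphism on $\D^+(A)$, by Lemmas \ref{lem:test} and \ref{lem:theta}(2).

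We define the composition isomorphism to be $\Theta(b)\Theta(a)^{-1}$. It is natural in the pair. Compatible pairs have binary coproducts, given by $\otimes_A$, so it does not depend on the pair. The pairs $(A,Q)$ and $(P,P)$ show that it is the identity when $f$ or $g$ is an identity.

Step 3: associativity. Given a third admissible map $C\to D$, Step 1 provides charts $P\to Q\to R$ such that $(P,Q)$ and $(Q,R)$ are compatible pairs. The two isomorphisms to be compared are induced by the zig-zags
\begin{multline*}
\mathbf E\leftarrow(P,B\otimes_AR,C\otimes_AR)\to(P,B\otimes_PR,C\otimes_PR)\\
\leftarrow(P,B\otimes_PQ,C\otimes_PR)\to\mathbf F
\end{multline*}
and
\begin{multline*}
\mathbf E\leftarrow(Q,B\otimes_AQ,C\otimes_AR)\to(Q,B\otimes_AQ,C\otimes_QR)\\
\leftarrow(P,B\otimes_AQ,C\otimes_QR)\to\mathbf F,
\end{multline*}
where $\mathbf E=(R,B\otimes_AR,C\otimes_AR)$ and $\mathbf F=(P,B\otimes_PQ,C\otimes_QR)$. The flag $\mathbf G=(P,B\otimes_AQ,C\otimes_AR)$ maps to each of these flags, compatibly with all the arrows. By (F1) and Lemma \ref{lem:graph}, $\Theta(\mathbf G)\to\Theta(\mathbf F)$ is an isomorphism. So both zig-zags induce the composite $\Theta(\mathbf E)\cong\Theta(\mathbf G)\cong\Theta(\mathbf F)$.
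\end{proof}

\subsection{The base change morphism}

Consider the square \eqref{eqn:square}, and let $Q$ be a chart of $f$ of dimension $n$. Then $Y=Q\otimes_AC$ is a chart of $f'$. Let $v:Q\to Y$ be the natural map. Since $B\otimes_QY=B\otimes_AC$, we may define
\[
\beta_M=\gamma_Y^*\bigl(\bc(f_Q,v)_{q^*M}\bigr):h^*f^!M\to(f')^!g^*M.
\]
By pasting, this does not depend on the chart.

\begin{prop}\label{prop:beta}
The morphism $\beta_M$ is an isomorphism if and only if $\Delta(B,Q\otimes_AM,Y)=0$ in $\D(Q)$. Moreover, there is an isomorphism in $\D(Q)$, natural in $M$,
\[
(f')^!g^*M\cong\RHom_Q(B,Q\otimes_AM\Lot_AC)[n].
\]
\end{prop}
\begin{proof}
The first claim is Lemma \ref{lem:test}. The second follows from \eqref{eqn:formula} and adjunction.
\end{proof}

\begin{cor}\label{cor:compare}
Let $f:A\to B$ be admissible.
\begin{enumerate}
\item If $g$ has finite flat dimension, then $\beta$ is an isomorphism on $\D^+(A)$.
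\item If $f$ has finite flat dimension, then $\beta$ is an isomorphism on $\D(A)$, and $f^!M\cong f^!A\Lot_AM$.
\item For essentially finite type maps of noetherian rings, $f^!$ is isomorphic on $\D^+(A)$ to the classical functor. For the maps considered in \cite{Sh}, it is isomorphic on $\Df^+(A)$ to the functor defined there.
\item Suppose that $A$ and $B$ are pseudo-noetherian, $f$ has flat dimension $0$, and $\bar f:\bar A\to\bar B$ is essentially smooth. Then $f^!M\cong\Omega_{B/A}\Lot_AM$, where $\Omega_{B/A}$ is the tilting DG $B$-module that lifts the shifted module of top differential forms $\bar f^!\bar A$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma \ref{lem:theta}(2).

In (2), $B\otimes_AQ$ has finite flat dimension over $Q$, and $B$ is perfect over $B\otimes_AQ$. So $B$ has finite flat dimension over $Q$, and is therefore perfect over $Q$. Now use Lemma \ref{lem:theta}(1).

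Both theories in (3) are pseudofunctorial, and in both we have $q^!\cong q^*[n]$ and $\iota^!\cong\iota^\times$; see \cite{Na} and \cite[Theorem 0.5]{Sh}. So they are given by \eqref{eqn:formula}.

For (4), apply (2) to a K-flat resolution of $A\to\bar A$. Since $\bar A\Lot_AB\cong\bar B$, we get $\bar B\Lot_Bf^!A\cong\bar f^!\bar A$. The DG-module $f^!A$ is perfect over $Q$, hence bounded above. So it is the tilting lift of $\bar f^!\bar A$.
\end{proof}

\section{Tensor evaluation and Betti loci}

In this section $Q$ is a pseudo-noetherian DG-ring. For $X\in\Df^-(Q)$ put
\[
W_i(X)=\{\,\q\in\Spec\bar Q\mid\Tor_i^Q(k(\q),X)\ne0\,\},\qquad W(X)=\{\,\q\mid t(\q,X)=\infty\,\}.
\]
By Nakayama's lemma, if $\q\notin W_l(X)$ for all $l\le i$, then $X_\q\in\D^{<-i}$.

\begin{lem}\label{lem:split}
Let $X\in\Df^-(Q)$ and $i\le i'$. Suppose that $\q\notin W_l(X)$ for $i\le l\le i'$. Then there are $s\in Q^0$ with $\q\notin V(s)$ and a triangle
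\[
X'\to X_s\to X''
\]
in $\D(Q_s)$, where $X'$ is finite semi-free with basis in degrees $>-i$, and $X''\in\D^{<-i'}(Q_s)$. Over $Q_s$, the set $W_l(X)$ is empty for $i\le l\le i'$, and it equals $W_l(X'')$ for $l>i$. In particular, every $W_i(X)$ is closed.
\end{lem}
\begin{proof}
The minimal semi-free resolution of $X_\q$ has $\dim\Tor_l^Q(k(\q),X)$ basis elements in degree $-l$. Those of degree $>-i$ span a finite semi-free submodule, and the quotient lies in $\D^{<-i'}$. This submodule and its map to $X_\q$ are defined over some $Q_s$. The cone has only finitely many nonzero cohomology modules in degrees $\ge-i'$. They are finitely generated and vanish at $\q$, so they vanish after a further localization. The remaining claims follow from the long exact sequence of $\Tor$.
\end{proof}

\begin{lem}\label{lem:gap}
Suppose that $H(Q)$ and $H(X)$ are concentrated in degrees $[-a,0]$, where $X\in\Df^-(Q)$. Then there is an $i_0$ such that
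\[
W(X)=W_i(X)\cup\dots\cup W_{i+a}(X)\quad\text{for all }i\ge i_0.
\]
In particular, $W(X)$ is closed. If $W(X)\subseteq V(s)$, then $X_s$ is perfect.
\end{lem}
\begin{proof}
For $i\ge0$ let $V_i=W_i(X)\cup\dots\cup W_{i+a}(X)$. For $\q\notin V_i$, apply Lemma \ref{lem:split} with $i'=i+a$. Then $X'\in\D^{\ge1-i-a}$, so $X''\in\D^{\ge-i-a}$. Since also $X''\in\D^{<-i-a}$, we get $X''=0$. Thus $X$ is perfect near $\q$, and $t(\q,X)<i$.

It follows that $V_i=\bigcup_{l\ge i}W_l(X)$. This descending chain of closed sets stabilizes, and its intersection is $W(X)$. We have also shown that $X$ is locally perfect outside $W(X)$.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $V\subseteq\Spec\bar Q$ be closed, and let $Y\in\D(Q)$ satisfy $t(\q,Y)\le d$ for all $\q\in V$. Then $N\Lot_QY\in\D^{\ge m-d}(Q)$ for every $V$-torsion $N\in\D^{\ge m}(Q)$.
\end{lem}
\begin{proof}
Call a $\bar Q$-module $L$ good if $L\Lot_QY\in\D^{\ge-d}(Q)$. Good modules are closed under extensions and filtered colimits. Suppose $\q\in V$ is maximal such that $\bar Q/\q$ is not good. The module $k(\q)/(\bar Q/\q)$ is supported at primes strictly containing $\q$, so it is good. The module $k(\q)$ is good by hypothesis. The long exact sequence shows that $\bar Q/\q$ is good, a contradiction.

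So all modules supported in $V$ are good. The claim follows for bounded $N$, and then for $N=\opn{hocolim}_l\tau^{\le l}N$.
\end{proof}

\begin{lem}\label{lem:local}
Let $X\in\Df^-(Q)$, $N\in\D^+(Q)$ and $Y\in\D(Q)$. Suppose that $t(\q,Y)$ is bounded above on $V=V(a_1,\dots,a_r)$. Suppose also that $\Delta(X_s,N_s,Y_s)=0$ over $Q_s$ for every nonempty product $s$ of the $a_k$. Then $\Delta(X,N,Y)=0$.
\end{lem}
\begin{proof}
Let $\Gamma=\bigotimes_k(Q\to Q_{a_k})$ be the stable Koszul complex. Tensoring with $\Gamma$ sends $\D^{\ge0}(Q)$ to $V$-torsion objects of $\D^{\ge0}(Q)$. By Lemma \ref{lem:torsion}, $\Gamma\otimes_QY$ has finite flat dimension. So $\Delta(X,N,\Gamma\otimes_QY)=0$ by Lemma \ref{lem:theta}.

The cone of $\Gamma\otimes_QY\to Y$ is a finite extension of shifts of the $Y_s$. Since $\RHom_Q(X,N)_s=\RHom_{Q_s}(X_s,N_s)$, we have $\Delta(X,N,Y_s)=\Delta(X_s,N_s,Y_s)=0$.
\end{proof}

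\begin{lem}\label{lem:aisle}
Let $V_i\subseteq V_{i+1}\subseteq\cdots$ be closed subsets of $\Spec\bar Q$, and let $K_l$ be the Koszul complex on a set of equations for $V_l$. Let $X\in\D^{\le-i}(Q)$ and $F\in\D(Q)$. Suppose that, for all $l\ge i$, the module $H^{-l}(X)$ is supported in $V_l$ and $\RHom_Q(K_l,F)\in\D^{>-l}(Q)$. Then $\Hom_{\D(Q)}(X,F)=0$.
\end{lem}
\begin{proof}
Let $\mathcal U$ be the smallest subcategory that contains all the $K_l[l]$ and is closed under extensions and colimits. It is the aisle of a t-structure \cite[Proposition 1.4.4.11]{HA}. The hypothesis on $F$ says that $F\in\mathcal U^\perp$. Take a triangle $U\to X\to G$ with $U\in\mathcal U$ and $G\in\mathcal U^\perp$. It suffices to show that $G=0$.

The objects satisfying the hypotheses on $X$ are closed under extensions and colimits, and they include the $K_l[l]$. So $U$ and $G$ satisfy these hypotheses. Suppose that $G\ne0$. Let $\q$ be minimal in the support of $H(G)$, and let $l$ be least with $\q\in V_l$. Then $G_\q$ is nonzero and $V_l$-torsion, and it lies in $\D^{\le-l}$. By Lemma \ref{lem:koszul}, $\RHom_Q(K_l,G)_\q$ has nonzero cohomology in some degree $\le-l$. This contradicts $G\in\mathcal U^\perp$.
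\end{proof}

We can now prove the result on which the sufficiency of our criteria rests.

\begin{thm}\label{thm:evaluation}
Let $X\in\Df^-(Q)$ and $Y\in\D(Q)$. Suppose there are integers $d_i$, for $i\ge i_0$, such that $i-d_i\to\infty$ and $t(\q,Y)\le d_i$ for all $\q\in W_i(X)$. Then $\Delta(X,N,Y)=0$ for all $N\in\D^+(Q)$.
\end{thm}
\begin{proof}
Step 1: reduction. Cover the complement of $W_{i_0}(X)$ by finitely many principal open sets on which Lemma \ref{lem:split} applies with $i=i'=i_0$. By Lemma \ref{lem:local} we may work over a localization $Q_s$ on which there is such a triangle. Since $X'$ is perfect, we may then replace $X$ by $X''$.

Thus we may assume that $X\in\D^{<-i_0}(Q)$, and that the hypothesis holds for $i>i_0$. We also assume that $N\in\D^{\ge0}(Q)$.

For $l>i_0$ put $V_l=W_{i_0+1}(X)\cup\dots\cup W_l(X)$, and replace $d_l$ by $\max\{d_{i_0+1},\dots,d_l\}$. We still have $l-d_l\to\infty$. Now $t(\q,Y)\le d_l$ on $V_l$, and $X_\q\in\D^{<-l}$ for $\q\notin V_l$.

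Step 2: truncation. Fix an integer $c$, and choose $i>i_0$ such that $l-d_l\ge c$ for all $l\ge i$. The DG-module $\tau^{>-i}X$ is $V_i$-torsion. So $\Delta(\tau^{>-i}X,N,Y)=0$, by Lemma \ref{lem:local} applied to $V_i$. Hence
\[
\Delta(X,N,Y)\cong\Delta(X_1,N,Y),\qquad X_1=\tau^{\le-i}X.
\]
We will show that the source and the target of $\theta_{X_1,N,Y}$ lie in $\D^{\ge c}(Q)$. Since $c$ is arbitrary, this proves the theorem.

Step 3: the source. The DG-module $L=\RHom_Q(X_1,N)$ lies in $\D^{\ge i}(Q)$. For $l\ge i$ and $\q\notin V_l$ we have $L_\q\in\D^{>l}$, so $H^l(L)$ is supported in $V_l$. By Lemma \ref{lem:torsion},
\[
H^l(L)[-l]\Lot_QY\in\D^{\ge l-d_l}(Q)\subseteq\D^{\ge c}(Q).
\]
Taking extensions and a homotopy colimit gives $L\Lot_QY\in\D^{\ge c}(Q)$.

Step 4: the target. Let $m<c$ and $F=N\Lot_QY[m]$. For $l\ge i$, Lemmas \ref{lem:koszul} and \ref{lem:torsion} give
\[
\RHom_Q(K_l,F)\cong\RHom_Q(K_l,N)\Lot_QY[m]\in\D^{\ge-d_l-m}(Q)\subseteq\D^{>-l}(Q).
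\]
By Lemma \ref{lem:aisle}, $H^m\RHom_Q(X_1,N\Lot_QY)=0$.
\end{proof}

\section{Base change for bounded below DG-modules}

Throughout this section we consider the square \eqref{eqn:square}, where $f$ is an essentially finite type map of pseudo-noetherian DG-rings and $C$ is arbitrary. We fix a surjective chart $Q$ of $f$ of dimension $n$, and put $Y=Q\otimes_AC$. The DG-ring $Q$ is pseudo-noetherian, and it is noetherian if $A$ is. The sets $W_i(B)$ and $W(B)$ are formed over $Q$.

\begin{lem}\label{lem:fibres}
Let $\p\in\Spec\bar A$.
\begin{enumerate}
\item If $\q\in\Spec\bar Q$ lies over $\p$, then $t(\q,Y)=t(\p,C)$.
\item If $\q\in W_l(B)$ lies over $\p$, then $\Tor_i^A(k(\p),B)\ne0$ for some $i\in[l-n,l]$.
\item If $\Tor_i^A(k(\p),B)\ne0$, then some $\q\in W_i(B)$ lies over $\p$. Moreover, $\Ext^l_Q(B,Q\otimes_Ak(\p))\ne0$ for some $l\in[i,i+n]$.
\item If $A$ and $B$ are noetherian, then $W(B)=\NP(f)$.
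\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $k(\q)\Lot_QY=k(\q)\otimes_{k(\p)}(k(\p)\Lot_AC)$.

The DG-ring $Q\otimes_Ak(\p)$ is quasi-isomorphic to a localization $R$ of $k(\p)[x_1,\dots,x_n]$, which has global dimension at most $n$. Put $Z=k(\p)\Lot_AB\in\Df^-(R)$. Then
\[
k(\q)\Lot_QB=k(\q)\Lot_RZ,\qquad \Ext^l_Q(B,Q\otimes_Ak(\p))=\Ext^l_R(Z,R).
\]
The first formula gives (2).

For (3), take $\q$ in the support of $H^{-i}(Z)$. The minimal free resolution of $Z_\q$ is nonzero in degree $-i$, so $\q\in W_i(B)$. The second claim follows from the biduality spectral sequence
\[
\Ext^e_R(\Ext^l_R(Z,R),R)\Rightarrow H^{e-l}(Z),\qquad 0\le e\le n.
\]

For (4), if $\q\notin W(B)$, then $B_\q$ is perfect over $Q_\q$ by Lemma \ref{lem:gap}. So it has finite flat dimension over $A$. Conversely, if $B_\q$ has finite flat dimension over $A$, then $Z_\q$ is bounded, and so is $k(\q)\Lot_RZ$.
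\end{proof}

The next proposition produces the obstruction to base change. It applies to any isomorphism of functors, not only to $\beta$.

\begin{prop}\label{prop:obstruction}
Suppose we are given primes $\p_m\in\Spec\bar A$ and integers $i_m,j_m$, for all large $m$, such that
\[
\Tor^A_{i_m}(k(\p_m),B)\ne0,\qquad\Tor^A_{j_m}(k(\p_m),C)\ne0,
\]
and $i_m\to\infty$. If $j_m-i_m$ is bounded below, then $h^*f^!$ and $(f')^!g^*$ are not isomorphic as functors on $\D^+(A)$. If $j_m-i_m\to\infty$, they are not isomorphic as functors on $\Df^+(A)$.
\end{prop}
\begin{proof}
Step 1: the test object. Put $\Lambda_m=\bar A/\p_m$. By Lemma \ref{lem:fibres}(3), and since $\Ext_Q(B,-)$ commutes with localization on $\D^+(Q)$, there are $l_m\in[i_m,i_m+n]$ and morphisms
\[
\xi_m:B\to Q\otimes_A\Lambda_m[l_m]
\]
in $\D(Q)$ that remain nonzero after composition with $\Lambda_m\to k(\p_m)$. Choose also morphisms $y_m:\Lambda_m[j_m]\to\Lambda_m\Lot_AC$ in $\D(\Lambda_m)$ that remain nonzero over $k(\p_m)$. Put
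\[
M_m=\Lambda_m[l_m-j_m],\qquad M=\bigoplus_mM_m.
\]
Here $M_m$ is concentrated in degree $j_m-l_m\ge j_m-i_m-n$. So $M\in\D^+(A)$, and $M\in\Df^+(A)$ if $j_m-i_m\to\infty$.

By \eqref{eqn:formula}, the functor $h^*f^!$ preserves this direct sum. It suffices to show that $(f')^!g^*$ does not.

Step 2: a class with infinitely many components. By Proposition \ref{prop:beta}, $H^{-n}(f')^!g^*$ is the functor
\[
G(-)=\Hom_{\D(Q)}(B,Q\otimes_A-\Lot_AC).
\]
The composite $\phi_m=(1\otimes y_m)\circ\xi_m$, with the appropriate shift, is an element of $G(M_m)$. It is nonzero, because $y_m$ becomes a split monomorphism over the field $k(\p_m)$.

Since $l_m\to\infty$, the direct sum of the DG-modules $Q\otimes_A\Lambda_m[l_m]$ is also their product. So the $\xi_m$ assemble to a morphism from $B$ to this direct sum. Composing with $\bigoplus_m(1\otimes y_m)$ gives $\phi\in G(M)$, whose projection to $G(M_m)$ is $\phi_m\ne0$ for every $m$. Hence $\phi$ is not in the image of $\bigoplus_mG(M_m)$.
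\end{proof}

\begin{thm}\label{thm:general}
Let $\delta_i$ be the supremum of $t(\p,C)$ over the primes $\p$ with $\Tor_i^A(k(\p),B)\ne0$. The following are equivalent.
\begin{enumerate}
\item $\beta$ is an isomorphism on $\D^+(A)$.
\item There is an isomorphism of functors $h^*f^!\cong(f')^!g^*$ on $\D^+(A)$.
\item $i-\delta_i\to+\infty$ as $i\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). If (3) fails, there is a $c$ such that $\delta_i\ge i-c$ for infinitely many $i\ge 0$. Proposition \ref{prop:obstruction} then shows that (2) fails.

Assume (3). For large $l$, the number $d_l=\max\{0,\delta_{l-n},\dots,\delta_l\}$ is finite, and $l-d_l\to\infty$. By Lemma \ref{lem:fibres}(1) and (2), we have $t(\q,Y)\le d_l$ for $\q\in W_l(B)$. Theorem \ref{thm:evaluation} and Proposition \ref{prop:beta} now give (1).
\end{proof}

We come to the main theorem.

\begin{thm}\label{thm:bounded}
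Suppose that $A$ and $B$ are noetherian. The following are equivalent.
\begin{enumerate}
\item $\beta$ is an isomorphism on $\D^+(A)$.
\item There is an isomorphism of functors $h^*f^!\cong(f')^!g^*$ on $\Df^+(A)$.
\item There is a $d$ such that $\min\{t(\p,B),t(\p,C)\}\le d$ for all $\p\in\Spec\bar A$.
\end{enumerate}
\end{thm}
\begin{proof}
If (3) holds, then $\delta_i\le d$ for $i>d$, so Theorem \ref{thm:general} gives (1). Clearly (1) implies (2).

Take $a$ and $i_0$ as in Lemma \ref{lem:gap}, for $X=B$. Suppose that $t(\p,B)\ge i_0$. By Lemmas \ref{lem:fibres}(3) and \ref{lem:gap}, some $\q\in W(B)$ lies over $\p$. Lemmas \ref{lem:gap} and \ref{lem:fibres}(2) then show that
\begin{equation}\label{eqn:windows}
\text{for each }m\ge i_0\text{ there is }i\in[m-n,m+a]\text{ with }\Tor_i^A(k(\p),B)\ne0.
\end{equation}

Now suppose that (3) fails. For each large $m$ choose $\p_m$ with $t(\p_m,B)\ge2m$ and $t(\p_m,C)\ge2m$. Then there is $j_m\ge2m$ with $\Tor^A_{j_m}(k(\p_m),C)\ne0$. By \eqref{eqn:windows} there is $i_m\in[m-n,m+a]$ with $\Tor^A_{i_m}(k(\p_m),B)\ne0$. Both $i_m$ and $j_m-i_m$ tend to infinity, so (2) fails by Proposition \ref{prop:obstruction}.
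\end{proof}

\begin{cor}\label{cor:pointwise}
Suppose that $f$ and $g$ are both essentially finite type maps of noetherian DG-rings. Then the conditions of Theorem \ref{thm:bounded} hold if and only if no point of $\Spec(\bar B\otimes_{\bar A}\bar C)$ maps to both $\NP(f)$ and $\NP(g)$.
\end{cor}
\begin{proof}
By the preceding proof and Lemma \ref{lem:fibres}(4), $t(\p,B)=\infty$ on the image of $\NP(f)$ in $\Spec\bar A$, and $t(\p,B)<i_0$ outside this image. The same holds for $g$. So condition (3) says that the images of $\NP(f)$ and $\NP(g)$ are disjoint. Finally, any two primes of $\bar B$ and $\bar C$ over the same prime of $\bar A$ come from a prime of $\bar B\otimes_{\bar A}\bar C$.
\end{proof}

For instance, if $f$ and $g$ are moreover local homomorphisms, then base change holds if and only if one of them has finite flat dimension.

\begin{exa}
Boundedness is needed in Theorem \ref{thm:bounded}. Let $A=\Z$. Let $B$ be the trivial square-zero extension of $\Z$ by $\bigoplus_p(\Z/p)[p^2]$, where $p$ runs over the primes. Let $C$ be a K-flat resolution of the trivial extension by $\bigoplus_p(\Z/p)[p]$. Then $\delta_i\le\sqrt i+1$ for $i\ge1$. So base change holds on $\D^+(\Z)$, although condition (3) of Theorem \ref{thm:bounded} fails. If the roles of $B$ and $C$ are exchanged, then $\delta_p>p^2$ and base change fails.
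\end{exa}

\section{Base change for unbounded DG-modules}

We keep the notation of Section 4.

\begin{thm}\label{thm:unbounded}
Suppose that $A$ and $B$ are noetherian. The following are equivalent.
\begin{enumerate}
\item $\beta$ is an isomorphism on $\D(A)$.
\item For every $\q\in\NP(f)$, the module $\bigoplus_jH^j\bigl((\bar B/\q)\Lot_AC\bigr)$ is finitely generated over $\bar B$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $W=W(B)=\NP(f)$. For $\q\in W$ we have $(\bar B/\q)\Lot_AC=(\bar Q/\q)\Lot_QY$.

Step 1: condition (1) holds if and only if $\Delta(B,N,Y)=0$ for all $N\in\D(Q)$. Indeed,
\[
N\cong Q\Lot_{Q\otimes_AQ}(Q\otimes_AN),
\]
and $Q$ is perfect over $Q\otimes_AQ$ by Lemma \ref{lem:graph}. So $N$ lies in the thick subcategory of $\D(Q)$ generated by $q^*q_*N$. The claim follows from Proposition \ref{prop:beta}.

Step 2: $\Delta(B,N,Y)$ is always $W$-torsion. Let $s\in Q^0$ with $W\subseteq V(s)$. By Lemma \ref{lem:gap}, $B_s$ is perfect over $Q_s$. Take a triangle $P\to B\xrightarrow{\pi}X$ with $P$ perfect and $X\in\D^{<-m}(Q)$. If $m$ is large, then $\pi_s=0$.

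Since $Q$ and $B$ are bounded, so is $X$. Hence $\Hom_{\D(Q)}(B,X)$ commutes with localization, and $s^e\pi=0$ for some $e$. Therefore multiplication by $s^e$ on $B$ factors through $P$. It follows that multiplication by $s^e$ on $\Delta(B,N,Y)$ factors through $\Delta(P,N,Y)=0$.

Step 3: (2) implies (1). Let $K$ be the Koszul complex on a set of equations for $W$. Its cohomology is bounded, and has a finite filtration with quotients $\bar Q/\q$ for $\q\in W$. So (2) gives $K\otimes_QY\in\Df^{\mathrm b}(Q)$.

The fibre of $K\otimes_QY$ at $\q$ is zero if $\q\notin W$, and it is bounded by (2) if $\q\in W$. By Lemma \ref{lem:gap}, $K\otimes_QY$ is perfect. Since $K$ is self-dual up to shift, Lemma \ref{lem:theta}(1) gives $\RHom_Q(K,\Delta(B,N,Y))=0$. By Step 2 and Lemma \ref{lem:koszul}, $\Delta(B,N,Y)=0$.

Step 4: assume (1). Let $\q\in W$, $\Lambda=\bar Q/\q$ and $H=\bigoplus_jH^j(\Lambda\Lot_QY)$. We claim that $sH$ is finitely generated for some nonzero $s\in\Lambda$.

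Choose $n_1<n_2<\cdots$ with $\Tor^Q_{n_m}(k(\q),B)\ne0$. Clearing denominators, we find morphisms
\[
\Lambda[n_m]\xrightarrow{\alpha_m}\Lambda\Lot_QB\xrightarrow{\xi_m}\Lambda[n_m]
\]
in $\D(\Lambda)$ whose composite is a nonzero element $s_m\in\Lambda$. Suppose that no $s_mH$ is finitely generated. Then we can inductively choose $y_m\in H^{j_m}(\Lambda\Lot_QY)$ such that $s_my_m$ is not in the submodule generated by $s_1y_1,\dots,s_{m-1}y_{m-1}$.

Put $N=\bigoplus_m\Lambda[n_m+j_m]$. The $\xi_m$ and the $y_m$ define a morphism
\[
\phi:B\to\prod_m\Lambda[n_m]=\bigoplus_m\Lambda[n_m]\to N\Lot_QY.
\]
By Step 1, $\phi$ lies in the image of $H^0(\theta_{B,N,Y})$. A semi-free resolution of $Y$ is the filtered union of its finite semi-free submodules. So $\phi$ factors through $N\Lot_QY_0$ for some morphism $Y_0\to Y$ with $Y_0$ perfect.

Project to the $m$-th summand, extend $\Lambda$-linearly to $\Lambda\Lot_QB$, and precompose with $\alpha_m$. This shows that every $s_my_m$ lies in the image of the total cohomology of $\Lambda\Lot_QY_0$. That image is a noetherian $\Lambda$-module, which contradicts the choice of the $y_m$. The claim follows.

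Step 5: (1) implies (2). Otherwise, let $\q\in W$ be maximal such that $H$ is not finitely generated, and take $s$ as in Step 4. The module $\Lambda/s\Lambda$ has a finite filtration with quotients $\bar Q/\q'$, where $\q'\supsetneq\q$. These primes lie in the closed set $W$. So the total cohomology of $(\Lambda/s\Lambda)\Lot_QY$ is finitely generated. It contains $H/sH$. Thus $sH$ and $H/sH$ are both finitely generated, a contradiction.
\end{proof}

\begin{exa}\label{exa:nofibre}
Fix a prime $p$, and let $A=\Z$ and $C=\Z[1/p]$. Put
\[
X_1=\bigoplus_{m\ge1}(\Z/p)[m],\qquad X_2=\bigoplus_{m\ge1}(\Z/p^m)[m],
\]
and let $B_j$ be the trivial extension of $\Z$ by $X_j$. The derived fibres of $B_1$ and $B_2$ have the same graded dimensions, and both satisfy condition (2) of Theorem \ref{thm:unbounded}.

For $B_j$, the morphism $\beta_M$ is an isomorphism if and only if $\RHom_\Z(X_j,M)[1/p]=0$. This holds for all $M$ when $j=1$. It fails for $j=2$ and $M=X_2$, since no power of $p$ kills the identity of $X_2$.
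\end{exa}

\section{Rigid dualizing DG-modules with unbounded cohomology}

Let $\K$ be a regular noetherian ring of finite Krull dimension. Let $p:\K\to A$ be essentially of finite type, with $A$ pseudo-noetherian. In the terminology of \cite{Ye}, $A$ is tractable.

We recall the definitions of \cite{Ye}. A DG-module $R\in\Df^+(A)$ is \emph{dualizing} if it has finite injective dimension relative to $\D(A)$, and $A\to\RHom_A(R,R)$ is an isomorphism. A \emph{rigid} DG-module is a DG-module $M$ together with an isomorphism
\[
M\cong\opn{Sq}(M):=\RHom_{\tilde A\otimes_\K\tilde A}(A,M\Lot_\K M)
\]
in $\D(A)$, where $\tilde A\to A$ is a K-flat resolution over $\K$. These notions, and also $p^!\K$, are preserved by the equivalence $\D(A)\simeq\D(\tilde A)$. So we may assume that $A$ is K-flat over $\K$.

Choose a chart $Q$ of $p$ of dimension $n$, and put
\[
R_A=p^!\K\cong\RHom_Q(A,Q[n]),\qquad D=\RHom_A(-,R_A).
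\]
The DG-ring $Q$ is quasi-isomorphic to a regular ring of finite Krull dimension. On underlying DG $Q$-modules we have $D=\RHom_Q(-,Q[n])$. Hence $R_A$ is dualizing, and $D$ is a duality of $\Df(A)$ that exchanges $\Df^+(A)$ and $\Df^-(A)$.

\begin{prop}\label{prop:reduction}
For $X\in\Df^-(A)$ and $N\in\D^+(A)$ there is an isomorphism
\[
\RHom_{A\otimes_\K A}(A,DX\Lot_\K N)\cong\RHom_A(X,N)
\]
in $\D(A)$.
\end{prop}
\begin{proof}
Put
\[
L=\RHom_{Q\otimes_\K A}(A\otimes_\K A,Q[n]\otimes_\K N)\in\D(A\otimes_\K A).
\]
The counit $R_A\to Q[n]$ induces a morphism $R_A\Lot_\K N\to L$, and hence a morphism
\[
\alpha:DX\Lot_\K N\to\RHom_{A\otimes_\K A}(X\otimes_\K A,L)
\]
in $\D(A\otimes_\K A)$. By adjunction, the morphism of DG $Q$-modules underlying $\alpha$ is the tensor evaluation
\[
\RHom_Q(X,Q[n])\Lot_\K N\to\RHom_Q(X,Q[n]\otimes_\K N).
\]
Here $X$ is pseudo-coherent over $Q$, and $Q[n]\in\D^+(Q)$. Also $Q\otimes_\K N$ has finite flat dimension over $Q$, because $\K$ has finite global dimension and $N$ is bounded below. So $\alpha$ is an isomorphism by Lemma \ref{lem:theta}(2).

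Applying $\RHom_{A\otimes_\K A}(A,-)$ to $\alpha$ and using adjunction, we get
\[
\RHom_{A\otimes_\K A}(A,DX\Lot_\K N)\cong\RHom_A\bigl(X,\RHom_{A\otimes_\K A}(A,L)\bigr).
\]
Finally, Lemma \ref{lem:graph} gives
\begin{align*}
\RHom_{A\otimes_\K A}(A,L)&\cong\RHom_{Q\otimes_\K A}(A,Q\otimes_\K N)[n]\\
&\cong A\Lot_{Q\otimes_\K A}(Q\otimes_\K N)\cong N.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:rigid}
\leavevmode
\begin{enumerate}
\item $R_A$ has the structure of a rigid dualizing DG-module over $A$ relative to $\K$.
\item If $M\in\Df^+(A)$ is rigid and is nonzero on each connected component of $\Spec\bar A$, then $M\cong R_A$. In particular, $M$ is dualizing.
\item If $f:A\to B$ is a $\K$-linear map between such DG-rings, then $f^!R_A\cong R_B$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), take $X=A$ and $N=R_A$ in Proposition \ref{prop:reduction}. Part (3) follows from Theorem \ref{thm:pseudo}.

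For (2), put $X=DM\in\Df^-(A)$. By Proposition \ref{prop:reduction},
\[
DX\cong M\cong\opn{Sq}(M)\cong\RHom_A(X,DX)\cong D(X\Lot_AX).
\]
Hence $X\cong X\Lot_AX$. For every prime $\p$, the Poincar\'e series
\[
\sum_i\dim_{k(\p)}\Tor_i^A(k(\p),X)\,z^i
\]
is therefore an idempotent of the domain $\Z((z))$. So it equals $0$ or $1$. It follows that $\bar A\Lot_AX$ is a finitely generated projective $\bar A$-module of rank at most one, placed in degree $0$.

The rank is locally constant. By Nakayama's lemma and the hypothesis on $M$, it is nonzero on each connected component. So $\bar A\Lot_AX$ is invertible, and $X$ is tilting. Cancelling $X$ in $X\cong X\Lot_AX$ gives $X\cong A$, and so $M\cong R_A$.
\end{proof}

\end{document}
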